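\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\<{\langle}
\def\>{\rangle}
\def\K{\mathcal{K}}
\def\P{\mathcal{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\S{\mathbb{S}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\zb{{\bar z}}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\eps{\varepsilon}

\title{A Short Proof of the Classification of Willmore Surfaces
with Constant M\"obius Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma and Wang classified the Willmore surfaces in $\S^3$ and the isotropic
surfaces in $\S^4$ whose M\"obius curvature $\K$ is constant. We prove both
classifications by one short argument. If a certain complex invariant $\P$
were not constant, an explicit holomorphic $1$-form would give a closed
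formula for $\K$, and this formula is incompatible with $\K$ being constant.
The general curvature identity for isoparametric functions is not used,
and the flat case needs no separate treatment.
\end{abstract}

\section{Introduction}

This note gives a simpler proof of the two main theorems of Ma and Wang
\cite{mw} on surfaces of constant M\"obius curvature.

Minimal surfaces of constant Gaussian curvature in spheres are classified,
even locally, by the work of Kenmotsu \cite{kenmotsu} in $\S^4$ and of Bryant
\cite{bryant2} in $\S^n$. The corresponding question in M\"obius geometry
concerns Willmore surfaces. Away from umbilic points a surface carries the
conformally invariant \emph{M\"obius metric}, whose area is the Willmore
functional. The Gaussian curvature $\K$ of this metric is the
\emph{M\"obius curvature}. The following two results were obtained in
\cite{mw}. All surfaces are assumed connected.

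\medskip
\noindent{\bf Theorem A.~~}{\it
An umbilic-free Willmore surface in $\S^3$ with constant $\K$ has $\K=1$ or
$\K=0$. It is locally M\"obius equivalent to a minimal surface in $\R^3$ in
the first case, and to the Clifford torus in the second.}

\medskip
\noindent{\bf Theorem B.~~}{\it
An umbilic-free isotropic surface in $\S^4$ with constant $\K$ has $\K=2$ or
$\K=\frac12$. It is locally M\"obius equivalent to a complex curve in $\C^2$
in the first case, and to the Veronese sphere in the second.}

\medskip
As reported in \cite{mw}, the case $\K\ne1$ of Theorem~A goes back to Gorokh
\cite{gorokh}, who worked with minimal surfaces in de Sitter space. We know
of no proof of the full statements other than that of \cite{mw}.

Ma and Wang reduce each theorem to an over-determined system for a complex
function $\P$. We keep this reduction, and derive it again for both classes
of surfaces at once. The difficulty is to show that $\P$ is constant. In
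\cite{mw} the flat case in $\S^3$ is settled by an argument of its own. For
the other values of $\K$, a general curvature identity for isoparametric
functions is proved and then expanded into a polynomial in $\cos\arg\P$.
The procedure is then repeated in $\S^4$.

Here all of this is replaced by Lemma~\ref{lem-key}. Write $\P=a(1+\i t)$,
where $a$ is constant because $\K$ is. We observe that, for a suitable
constant $c$, the form $\sqrt{c-at^2}\,\partial\arctan t$ is holomorphic.
One more differentiation gives
\[
\K+2a+c=-6a(a+c)\,\frac{t^2}{c-at^2}\qquad\text{wherever }\d t\ne0,
\]
and from this one sees by inspection that $t$ must be constant.

Apart from classical facts, we use only the structure equations of
\cite{bpp}, which are stated in the next section. No result of \cite{mw} is
assumed.

\section{Surfaces in M\"obius geometry}

We take the following facts from \cite[\S3]{bpp}. View $\S^n$ as the
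projectivized light cone of $\R^{n+1,1}$, and extend $\<\,,\>$ complex
bilinearly. Let $y:M\to\S^n$ be a conformal immersion, $z$ a local complex
coordinate, and $Y$ the lift to the forward cone with $|\d Y|^2=|\d z|^2$.
The Lorentzian $4$-space
\[
V={\rm span}\{Y,\Re Y_z,\Im Y_z,Y_{z\zb}\}
\]
represents the \emph{mean curvature sphere}. In any space form metric, this
is the tangent $2$-sphere having the same mean curvature vector as $y$. Let
$N\in V$ be defined by $\<N,N\>=\<N,Y_z\>=0$ and $\<N,Y\>=-1$, and let $D$ be
the connection induced on the positive definite bundle $V^\perp$.

There are a function $s$ and a section $\kappa$ of $V^\perp\otimes\C$ such
that, with $E=\<\kappa,\bar\kappa\>$ and any section $\xi$ of
$V^\perp\otimes\C$,
\begin{equation}\label{frame}
\left\{
\begin{aligned}
Y_{zz}&=-\tfrac s2Y+\kappa,\\
Y_{z\zb}&=-EY+\tfrac12N,\\
N_z&=-2EY_z-sY_\zb+2D_\zb\kappa,\\
\xi_z&=D_z\xi+2\<\xi,D_\zb\kappa\>Y-2\<\xi,\kappa\>Y_\zb .
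\end{aligned}\right.
\end{equation}
The Gauss, Codazzi and Ricci equations are
\begin{gather}
\tfrac12s_\zb=3\<D_z\bar\kappa,\kappa\>+\<\bar\kappa,D_z\kappa\>,
\label{gauss}\\
\Im\big(D_\zb D_\zb\kappa+\tfrac{\bar s}2\kappa\big)=0,\label{codazzi}\\
D_\zb D_z\xi-D_zD_\zb\xi=2\<\xi,\kappa\>\bar\kappa-2\<\xi,\bar\kappa\>\kappa .
\label{ricci}
\end{gather}
The surface is \emph{Willmore} exactly when
$D_\zb D_\zb\kappa+\frac{\bar s}2\kappa=0$, and it is called
\emph{isotropic} when $\<\kappa,\kappa\>=0$.

The form $\kappa\,\d z^2/|\d z|$ does not depend on $z$. If a space form
metric induces $e^{2u}|\d z|^2$ on $M$, with second fundamental form $II$,
then an isometry of normal bundles takes $\kappa$ to
$e^{-u}II(\partial_z,\partial_z)$. So $E>0$ when there are no umbilic
points. The M\"obius metric, its Laplacian and its curvature are
\[
g=4E\,|\d z|^2,\qquad \Delta=E^{-1}\partial_z\partial_\zb,\qquad
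\K=-\tfrac12\Delta\log E .
\]

From now on $y$ is umbilic-free and belongs to one of two classes, which we
label by a number $\eps$:
\[
\eps=0:\ \ y\text{ is Willmore in }\S^3;\qquad\quad
\eps=1:\ \ y\text{ is isotropic in }\S^4 .
\]
In both classes $\<\kappa,\kappa\>\bar\kappa=(1-\eps)E\kappa$, and the line
$\C\kappa$ is $D$-parallel. Indeed, for $\eps=0$ this line is all of
$V^\perp\otimes\C$. For $\eps=1$ it is its own orthogonal complement in
$V^\perp\otimes\C$, and $\<D\kappa,\kappa\>=0$. We may therefore write
\begin{equation}\label{munu}
D_\zb\kappa=-\tfrac{\bar\mu}2\kappa,\qquad D_z\kappa=\nu\kappa,\qquad
\nu=\tfrac\mu2+(\log E)_z,
\end{equation}
where the value of $\nu$ comes from differentiating $E$. Then
\[
D_\zb D_\zb\kappa+\tfrac{\bar s}2\kappa
=\tfrac12\big(\bar s-\bar\mu_\zb+\tfrac12\bar\mu^2\big)\kappa .
\]
For $\eps=0$ this vector vanishes by the Willmore equation. For $\eps=1$ it
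is isotropic, and real by \eqref{codazzi}, so it vanishes again. Thus
\begin{equation}\label{riccati}
s=\mu_z-\tfrac12\mu^2 .
\end{equation}

Following \cite{mw}, put
\[
\rho=\bar\mu_z-2E,\qquad \P=\rho/E .
\]
A change of coordinate alters $\bar\mu\,\d\zb$ by an antiholomorphic
$1$-form, so $\P$ does not depend on $z$. The next identities are those of
\cite{mw}, where the case $\eps=0$ is traced to \cite{palmer,lwz}.

\begin{lemma}\label{lem-P}
In both classes,
\begin{subequations}
\begin{align}
\rho_\zb&=\bar\mu\rho,\label{Pa}\\
\Re\P&=2(\K-1-\eps),\label{Pb}\\
\Delta\log\P&=\P+2\K+2\qquad\text{where }\P\ne0.\label{Pc}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
By \eqref{munu} and \eqref{riccati}, equation \eqref{gauss} reads
$\mu_{z\zb}-\mu\mu_\zb=2E_z-2\mu E$. This is the conjugate of \eqref{Pa}.

Equation \eqref{ricci} with $\xi=\kappa$ reads
$\nu_\zb+\frac12\bar\mu_z=-2\eps E$. Since $\nu_\zb=\frac12\mu_\zb-2\K E$,
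we get $\Re\bar\mu_z=2(\K-\eps)E$, which is \eqref{Pb}.

Finally, \eqref{Pa} gives $\Delta\log\rho=\bar\mu_z/E=\P+2$ for any local
branch of the logarithm. Subtracting $\Delta\log E=-2\K$ gives \eqref{Pc}.
\end{proof}

\section{Surfaces with constant $\P$}

We first identify the surfaces on which $\P$ is constant. These
characterizations are also found in \cite{mw}. The first rests on the dual
surface of Bryant \cite{bryant1} and Ejiri \cite{ejiri}, and on a classical
fact about isotropic minimal surfaces \cite{hoffman}.

\begin{proposition}\label{prop-zero}
If $\P\equiv0$, then $\K=1+\eps$, and $y$ is locally M\"obius equivalent to a
minimal surface in $\R^3$ $(\eps=0)$ or to a complex curve in $\C^2$
$(\eps=1)$.
\end{proposition}

\begin{proof}
The value of $\K$ follows from \eqref{Pb}. The vector
\[
\widehat Y=N+\bar\mu Y_z+\mu Y_\zb+\tfrac12|\mu|^2Y\ \in V
\]
is real and null, with $\<\widehat Y,Y\>=-1$. Differentiating with
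\eqref{frame}, \eqref{munu} and \eqref{riccati}, we find
\[
\widehat Y_z=\tfrac\mu2\widehat Y+\rho\big(Y_z+\tfrac\mu2Y\big).
\]
As $\rho=0$, the point $[\widehat Y]\in\S^n$ is fixed. It lies on every mean
curvature sphere and differs from $y$. Stereographic projection from it turns
these spheres into planes, and hence turns $y$ into a minimal surface $x$ in
$\R^n$.

Let $\eps=1$. The tangential part of $x_{zz}$ is a multiple of $x_z$, and its
normal part is nonzero and isotropic. So $\Pi={\rm span}_\C\{x_z,x_{zz}\}$ is
an isotropic $2$-plane in $\C^4$, and $\Pi^\perp=\Pi$. Differentiating
$\<x_z,x_{zz}\>=\<x_{zz},x_{zz}\>=0$ shows that $x_{zzz}\in\Pi^\perp=\Pi$.
Since also $x_{z\zb}=0$, the plane $\Pi$ is constant. Thus $x$ is holomorphic
for the orthogonal complex structure on $\R^4$ whose $\i$-eigenspace is $\Pi$.
\end{proof}

\begin{proposition}\label{prop-const}
If $\P$ is a nonzero constant, then $\K=\eps/2$, and $y$ is locally M\"obius
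equivalent to the Clifford torus $(\eps=0)$ or to the Veronese sphere
$(\eps=1)$.
\end{proposition}

\begin{proof}
Equation \eqref{Pc} gives $\P=-2\K-2$, and then \eqref{Pb} gives $\K=\eps/2$.
Choose $z$, centered at a given point, so that $E=(1+\K|z|^2)^{-2}$. By
\eqref{Pa} we have $\mu=(\log E)_z$. Hence $\mu$, $\nu$ and $s$ are functions
of $z$ that do not depend on the surface. If $\eps=0$, then $E=1$ and
$\mu=\nu=0$, so $\kappa$ is a constant unimodular multiple of a real unit
section of $V^\perp$. After rotating $z$ we may take $\kappa$ real. In both
classes we now have $\<\kappa,\kappa\>=1-\eps$.

Consider the basis of $\R^{n+1,1}$ formed by $Y,\Re Y_z,\Im Y_z,N,\Re\kappa$,
together with $\Im\kappa$ when $\eps=1$. Its Gram matrix does not depend on
the surface. Nor do the coefficients of the linear system for its
derivatives, given by \eqref{frame} and \eqref{munu} with
$\xi=\kappa,\bar\kappa$. For two such surfaces, a Lorentz transformation
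therefore matches the bases at $z=0$. By uniqueness for linear ODEs it matches
them near $z=0$. So any two surfaces of the same class that satisfy the
hypothesis are locally M\"obius equivalent.

It remains to see that the two models satisfy the hypothesis. They are
minimal in the unit sphere, hence Willmore, with Gaussian curvature $K_0=0$
and $K_0=\frac13$ respectively, and the Veronese sphere is isotropic. By the
classical Gauss equation, $g$ is $1-K_0$ times the induced metric. So they
are umbilic-free, with $\K=0$ and $\K=\frac12$ respectively. Their invariant
$\P$ is constant by homogeneity, and nonzero by \eqref{Pb}.
\end{proof}

\section{Surfaces with constant $\K$}

The main step is the following computation. It is valid for any metric
$4E|\d z|^2$, with Laplacian $\Delta$ and curvature $\K$.

\begin{lemma}\label{lem-key}
Let $a,c$ be real constants. Suppose that a smooth function $\psi$ with values
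in $(-\frac\pi2,\frac\pi2)$ satisfies
\begin{equation}\label{system}
\Delta\psi=a\tan\psi,\qquad \Delta\log\cos\psi=-c .
\end{equation}
Put $t=\tan\psi$ and $\sigma=c-at^2$. Wherever $\d\psi\ne0$, we have
$\sigma>0$ and
\begin{equation}\label{curv}
\K+2a+c=-6a(a+c)\,\frac{t^2}{\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Since $(\log\cos\psi)_{z\zb}=-t\psi_{z\zb}-\psi_zt_\zb$, the system
\eqref{system} says that
\begin{equation}\label{first}
\psi_{z\zb}=Eat,\qquad \psi_zt_\zb=(1+t^2)|\psi_z|^2=E\sigma .
\end{equation}
In particular $\sigma>0$ where $\d\psi\neq0$. There the function
$h=\sqrt\sigma\,\psi_z$ is holomorphic, because
\[
h_\zb=\sqrt\sigma\,\psi_{z\zb}-\frac{at}{\sqrt\sigma}\,\psi_zt_\zb=0 .
\]
By \eqref{first}, $|h|=\sqrt E\,\sigma\cos\psi$. As $\log|h|$ is harmonic,
we conclude that
\[
\Delta\log\sigma=\K+c .
\]
On the other hand, $(\log\sigma)_z=-2a(t+t^3)\sigma^{-3/2}\,h$. Apply
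$E^{-1}\partial_\zb$, using $h_\zb=0$ and $h\,t_\zb=E\sigma^{3/2}$:
\begin{align*}
\Delta\log\sigma
&=-2a\,\sigma^{3/2}\frac{\d}{\d t}\frac{t+t^3}{\sigma^{3/2}}
=-2a\Big(1+3t^2\,\frac{\sigma+a(1+t^2)}{\sigma}\Big)\\
&=-2a-6a(a+c)\frac{t^2}{\sigma}.
\end{align*}
Comparing the two values of $\Delta\log\sigma$ gives \eqref{curv}.
\end{proof}

\begin{theorem}\label{thm-rigid}
In both classes, if $\K$ is constant then $\P$ is constant.
\end{theorem}

\begin{proof}
By \eqref{Pb}, $a=\Re\P=2(\K-1-\eps)$ is constant.

Suppose $a=0$. On the open set where $\P\ne0$, the argument of $\P$ is
locally constant, so the imaginary part of \eqref{Pc} gives $\Im\P=0$. This
set is therefore empty, and $\P\equiv0$.

Suppose $a\ne0$, and write $\P=a(1+\i\tan\psi)$ with $|\psi|<\frac\pi2$. Up
to a constant, $\log\P=-\log\cos\psi+\i\psi$. So \eqref{Pc} is the system
\eqref{system} with
\begin{equation}\label{c}
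c=a+2\K+2=4\K-2\eps .
\end{equation}
If $\psi$ is not constant, then \eqref{curv} holds for all $t$ in some
interval. Its left side is constant, while $t^2/(c-at^2)$ is constant on an
interval only when $c=0$. Hence $a+c=0$ or $c=0$.
\begin{itemize}
\item If $a+c=0$, then \eqref{curv} gives $\K=c$, while \eqref{c} gives
$\K=c-1$.
\item If $c=0$, then \eqref{curv} gives $\K=4a$, while \eqref{c} gives
$\K=\eps/2\ge0$ and $a=-2\K-2<0$.
\end{itemize}
Both cases are contradictory. So $\psi$ is constant, and so is $\P$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
Both statements are local, so we may assume $M$ oriented. Take $\eps=0$ for
Theorem~A and $\eps=1$ for Theorem~B. By Theorem~\ref{thm-rigid}, $\P$ is
constant. Apply Proposition~\ref{prop-zero} if it is zero, and
Proposition~\ref{prop-const} if it is not.
\end{proof}

\section{Further remarks}

The equations \eqref{first} say that $\psi$ is an isoparametric function.
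This was observed in \cite{mw}, and arguments with such functions appear
earlier in \cite{kenmotsu,gorokh}. It is classical that some multiple of
$\psi_z$ is then holomorphic. Ma and Wang use this fact, with a factor
defined through an ODE, to prove their general identity. The saving here
comes from the special form of \eqref{system}. The single quadratic $\sigma$
gives the length of the gradient, the integrating factor and the modulus of
$h$. So $\K$ can be computed directly, and it comes out in factored form.

Formula \eqref{curv} also contains the case treated separately in \cite{mw}.
For a flat M\"obius metric in $\S^3$ we have $a=-2$ and $c=0$, so a
non-constant $\psi$ would force the curvature to be $-8$. This is the
contradiction reached there by exhibiting a hyperbolic metric.

For a reader comparing the two proofs, we note that \eqref{first} gives
\[
\|\nabla\psi\|^2=(4\K-2)\cos^2\psi-2(\K-2)\sin^2\psi
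\]
in the isotropic case. The arXiv version of \cite{mw} has $4\K$ in place of
$4\K-2$. As we have seen, Theorem~B is unaffected.

Ma and Wang conjectured that the four examples in Theorems A and B exhaust
the Willmore surfaces of constant M\"obius curvature in $\S^4$. Our argument
needs the line $\C\kappa$ to be parallel, and does not settle that conjecture.

\end{document}
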